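\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand\Zb{\mathbb{Z}}
\newcommand\Cb{\mathbb{C}}
\newcommand\CA{\mathcal{A}}
\newcommand\CB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\CD{\mathcal{D}}
\newcommand\CE{\mathcal{E}}
\newcommand\CJ{\mathcal{J}}
\newcommand\CK{\mathcal{K}}
\newcommand\CL{\mathcal{L}}
\newcommand\CM{\mathcal{M}}
\newcommand\CT{\mathcal{T}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\BH{\mathrm{B}}
\newcommand\vv{\mathbf{v}}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{d}

\begin{document}

\title[A short proof of rigidity]{A Short Proof of Rigidity for CSL Algebras and Semicrossed Products}
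\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Katsoulis, Miao, Wu and Yuan proved that semicrossed products of commutative C$^*$-algebras, and CSL algebras of multiplicity free CSLs, can be recovered from their tensor products with suitable operator algebras. We derive both theorems from one observation: an isometric isomorphism between such tensor products is a bimodule map over the diagonals of the first factors. The lattice and the dynamical system can be read off from this bimodule structure in a few lines. The only assumption needed on the second factor is that the multiplier algebra of its diagonal has trivial center, which is weaker than the original hypotheses.
\end{abstract}

\subjclass[2020]{47L40, 47L55, 47L65, 46L05}
\keywords{stable isomorphism, CSL algebra, semicrossed product, central multiplier}

\maketitle

\section{Introduction}

Dor-On, Eilers and Geffen \cite{DEG20} showed that a row-finite graph is determined by the stable isomorphism class of its tensor algebra. Kakariadis, Katsoulis and Li \cite{KaKaLi23} removed the row-finiteness, and obtained an analogous result for semicrossed products over contractible compact spaces. More recently, Katsoulis, Miao, Wu and Yuan \cite{KMWY26} treated semicrossed products over arbitrary locally compact spaces, as well as CSL algebras of multiplicity free CSLs, and allowed much more general tensor factors than the compact operators. The purpose of this paper is to give a short common proof of their two main results, \cite[Theorems 2.9 and 3.12]{KMWY26}.

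We first fix the notation. An operator algebra is a nonzero norm closed subalgebra $\CA$ of $\BH(H)$, the bounded operators on a Hilbert space $H$, and its diagonal is the C$^*$-algebra
\[
\diag(\CA):=\CA\cap\CA^*.
\]
As in \cite{KaKaLi23, KMWY26}, \emph{every operator algebra is assumed to have a contractive approximate identity (cai) lying in its diagonal}. We may therefore take all algebras, and their diagonals, to act non-degenerately. The symbol $\otimes$ stands for the minimal tensor product, $\CK$ for the compact operators on $\ell^2$, and $\CM(\CD)$ for the multiplier algebra of a C$^*$-algebra $\CD$. Isometric isomorphisms are not assumed to be completely isometric.

We say that an operator algebra $\CB$ has a \emph{centrally trivial diagonal} if the center of $\CM(\diag(\CB))$ is $\Cb I$. This covers the second factors allowed in \cite{KMWY26}, namely the algebras that contain the compact operators and those with an irreducibly acting diagonal (Remark~\ref{rem:hyp}).

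In Section~2 we consider an isometric isomorphism $\CA_1\otimes\CB_1\to\CA_2\otimes\CB_2$, where the $\CA_i$ have commutative diagonals and the $\CB_i$ have centrally trivial diagonals. We show that it is a bimodule map over a $*$-isomorphism $\diag(\CA_1)\to\diag(\CA_2)$. The idea of passing to the center of the multiplier algebra of the diagonal comes from \cite[Proposition 2.4 and Theorem 2.5]{KaKaLi23}, and it is used for CSL algebras in \cite[Lemma 2.6]{KMWY26}. Both papers assume at this point that the second factor contains $\CK$. Using slice maps, a tool that goes back to Tomiyama \cite{Tom67}, we need neither this assumption nor a description of the diagonal of the tensor product. The theorem on CSL algebras follows at once. As in \cite{KMWY26}, invariance of a projection is tested by the vanishing of a corner, but there is no longer any need to implement the isomorphism spatially on a maximal abelian subalgebra of the tensor product.

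In Section~3 we turn to the semicrossed products of Peters \cite{JP84}. The proof in \cite{KMWY26} recovers the underlying space from the minimal primitive ideals of the diagonal. It then recovers the map by analyzing a class of $2\times2$ block triangular representations, through their extensions to multiplier algebras and Schur's lemma. Here the space is already supplied by Section~2, and the map is recovered by one test: a point $x$ is sent to a point $y\neq x$ exactly when a certain closed subspace, defined by the bimodule structure, is proper. This test is a reformulation in terms of subspaces of the two-dimensional triangular representations of Davidson and Katsoulis \cite{DK08}, and of Katsoulis and Kribs \cite{KK04} and Solel \cite{Sol04} for graphs. Its advantage is that it can be checked on elementary tensors, where the second factor is merely carried along. No result of \cite{KMWY26}, and no earlier classification theorem, is used in the proofs.

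\section{Central multipliers and isomorphisms of CSL algebras}

We begin by recalling three standard facts.
\begin{enumerate}
\item[(F1)] An isometric isomorphism between operator algebras restricts to a $*$-isomorphism between their diagonals (see \cite[2.1.2]{BlMe04} or \cite[Lemma 2.1]{KaKaLi23}).
\item[(F2)] A $*$-isomorphism between C$^*$-algebras extends to a $*$-isomorphism between their multiplier algebras. If $\CD\subset\BH(H)$ is a non-degenerate C$^*$-algebra, then
\[
\CM(\CD)=\{S\in\BH(H): S\CD\subset\CD,\ \CD S\subset\CD\}\subset\CD''
\]
(see \cite[Chapter 2]{EL95}). In particular, the center of $\CM(\CD)$ is $\CM(\CD)\cap\CD'$.
\item[(F3)] A $*$-isomorphism between maximal abelian self-adjoint algebras (MASAs) on Hilbert spaces is implemented by a unitary (see \cite[Theorem 9.3.1]{KR97}).
\end{enumerate}

\begin{rem}\label{rem:hyp}
If $\diag(\CB)$ has a faithful irreducible representation, then it is centrally trivial, by (F2) applied in that representation. This is the case when $\CB$ contains the compact operators. It is also the case when $\CB$ has an irreducibly acting diagonal in the sense of \cite{KMWY26}, that is, when some contractive representation of $\CB$ is faithful and irreducible on $\diag(\CB)$. Central triviality is strictly weaker: the unitization of $\CK\oplus\CK$ has trivial center but is not primitive.
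\end{rem}

Let $\CA\subset\BH(H)$ and $\CB\subset\BH(K)$ be operator algebras. For $\xi,\eta\in H$, the \emph{right slice map} $R_{\xi,\eta}:\BH(H\otimes K)\to\BH(K)$ is defined by
\[
\langle R_{\xi,\eta}(T)\zeta,\zeta'\rangle=\langle T(\xi\otimes\zeta),\eta\otimes\zeta'\rangle,\qquad \zeta,\zeta'\in K.
\]
These maps are bounded and separate points, and
\[
R_{\xi,\eta}\big((I\otimes B)T(I\otimes B')\big)=B\,R_{\xi,\eta}(T)\,B',\qquad B,B'\in\BH(K).
\]
Since $R_{\xi,\eta}(A\otimes B)=\langle A\xi,\eta\rangle B$ and $R_{\xi,\eta}(T)^*=R_{\eta,\xi}(T^*)$, they send $\CA\otimes\CB$ into $\CB$ and $\diag(\CA\otimes\CB)$ into $\diag(\CB)$. The \emph{left slice maps} $\BH(H\otimes K)\to\BH(H)$ are defined symmetrically, and they send $\diag(\CA\otimes\CB)$ into $\diag(\CA)$.

Note also that $\diag(\CA\otimes\CB)$ contains $\diag(\CA)\otimes\diag(\CB)$, and hence contains a cai for $\CA\otimes\CB$.

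\begin{lem}\label{lem:center}
Suppose that $\CA$ has a commutative diagonal and $\CB$ has a centrally trivial diagonal. Then $\diag(\CA)\otimes I$ is a closed ideal in the center of $\CM(\diag(\CA\otimes\CB))$.
\end{lem}

\begin{proof}
Write $\CC=\diag(\CA)$, $\CD=\diag(\CB)$ and $\Delta=\diag(\CA\otimes\CB)$. The C$^*$-algebras $\CC\otimes I$ and $I\otimes\CD$ multiply $\CA\otimes\CB$ into itself on both sides. Being self-adjoint, they do the same to $\Delta$, so they lie in $\CM(\Delta)$. For $C\in\CC$, $T\in\Delta$ and every left slice map $L$, we have
\[
L\big((C\otimes I)T-T(C\otimes I)\big)=C\,L(T)-L(T)\,C=0,
\]
because $L(T)\in\CC$. Thus $\CC\otimes I$ lies in the center of $\CM(\Delta)$.

Now let $Z$ be in that center, let $C\in\CC$, and put $W=Z(C\otimes I)$. For $D\in\CD$,
\begin{equation}\label{eq:W}
(I\otimes D)W=W(I\otimes D)=Z(C\otimes D)\in\Delta.
\end{equation}
Applying a right slice map $R$ gives $D\,R(W)=R(W)\,D\in\CD$. So $R(W)$ is a central multiplier of $\CD$, and hence a scalar. Since this holds for every $R$, the operator $W$ commutes with $I\otimes\BH(K)$, that is, $W=F\otimes I$ for some $F\in\BH(H)$. By \eqref{eq:W}, $F\otimes D\in\Delta$ for all $D\in\CD$. Taking $D\neq0$ and applying the left slice maps, we get $F\in\CC$. Therefore $W\in\CC\otimes I$.
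\end{proof}

From now on we regard $\CA\otimes\CB$ as a bimodule over $\diag(\CA)$, writing
\[
C\cdot T:=(C\otimes I)T,\qquad T\cdot C:=T(C\otimes I).
\]

\begin{prop}\label{prop:bimodule}
For $i=1,2$, let $\CA_i$ have a commutative diagonal and let $\CB_i$ have a centrally trivial diagonal. If $\gamma:\CA_1\otimes\CB_1\to\CA_2\otimes\CB_2$ is an isometric isomorphism, then there is a $*$-isomorphism $\theta:\diag(\CA_1)\to\diag(\CA_2)$ such that
\[
\gamma(C\cdot T)=\theta(C)\cdot\gamma(T),\qquad \gamma(T\cdot C)=\gamma(T)\cdot\theta(C)
\]
for all $C\in\diag(\CA_1)$ and $T\in\CA_1\otimes\CB_1$.
\end{prop}

\begin{proof}
Write $\CC_i=\diag(\CA_i)$, $\CT_i=\CA_i\otimes\CB_i$ and $\Delta_i=\diag(\CT_i)$. By (F1) and (F2), $\gamma|_{\Delta_1}$ extends to a $*$-isomorphism $\overline\gamma:\CM(\Delta_1)\to\CM(\Delta_2)$. For $S\in\CM(\Delta_1)$ and $T\in\CT_1$, we have $ST,TS\in\CT_1$ and
\begin{equation}\label{eq:mult}
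\gamma(ST)=\overline\gamma(S)\gamma(T),\qquad \gamma(TS)=\gamma(T)\overline\gamma(S).
\end{equation}
Indeed, this is clear for $T\in\Delta_1\CT_1\Delta_1$, and such elements are dense in $\CT_1$. It therefore suffices to show that $\CJ:=\overline\gamma(\CC_1\otimes I)$ equals $\CC_2\otimes I$, for then we can define $\theta$ by $\theta(C)\otimes I=\overline\gamma(C\otimes I)$.

By Lemma~\ref{lem:center}, both $\CJ$ and $\CC_2\otimes I$ are closed ideals in the center of $\CM(\Delta_2)$. Let $\{E_j\}\subset\CC_1$ be a cai for $\CA_1$, and put $F_j=\overline\gamma(E_j\otimes I)\in\CJ$. By \eqref{eq:mult}, $F_jT\to T$ for every $T\in\CT_2$. Given $C\in\CC_2$, the product $F_j(C\otimes I)$ lies in both ideals, so it has the form $C_j\otimes I\in\CJ$. For a nonzero $B\in\CB_2$,
\[
C_j\otimes B=F_j(C\otimes B)\longrightarrow C\otimes B.
\]
Hence $C_j\to C$ in norm, and $C\otimes I\in\CJ$. This proves that $\CC_2\otimes I\subset\CJ$, and the same argument for $\gamma^{-1}$ gives the reverse inclusion.
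\end{proof}

For a commutative subspace lattice (CSL) $\CL$ on $H$, the CSL algebra of Arveson \cite{Arv74} is
\[
\Alg(\CL)=\{A\in\BH(H):(I-P)AP=0\text{ for all }P\in\CL\}.
\]
Its diagonal is the commutant $\CL'$. The lattice is \emph{multiplicity free} if $\CL''$ is a MASA, in which case $\CL'=\CL''$. In view of Remark~\ref{rem:hyp}, the next result contains \cite[Theorem 2.9]{KMWY26}.

\begin{thm}\label{thm:CSL}
For $i=1,2$, let $\CL_i$ be a multiplicity free CSL on $H_i$, and let $\CB_i$ be an operator algebra with a centrally trivial diagonal. If $\Alg(\CL_1)\otimes\CB_1$ and $\Alg(\CL_2)\otimes\CB_2$ are isometrically isomorphic, then $\Alg(\CL_1)$ and $\Alg(\CL_2)$ are unitarily equivalent.
\end{thm}

\begin{proof}
Let $\gamma$ be an isometric isomorphism, and let $\theta:\CL_1'\to\CL_2'$ be given by Proposition~\ref{prop:bimodule}. By (F3), $\theta=U(\cdot)U^*$ for a unitary $U:H_1\to H_2$.

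Let $P\in\CL_1$. Then $(I-P)\cdot T\cdot P=0$ for all $T\in\Alg(\CL_1)\otimes\CB_1$. Applying $\gamma$, we get $(I-\theta(P))\cdot T\cdot\theta(P)=0$ for all $T\in\Alg(\CL_2)\otimes\CB_2$. Taking $T=A\otimes B$ with $B\neq0$, we obtain $(I-P)U^*AUP=0$ for all $A\in\Alg(\CL_2)$. Thus $U^*\Alg(\CL_2)U\subset\Alg(\CL_1)$. The pair $\gamma^{-1}$, $\theta^{-1}$ gives the reverse inclusion.
\end{proof}

\section{Isomorphisms of semicrossed products by $\Zb^{+}$}

Let $X$ be a nonempty locally compact Hausdorff space and let $\alpha$ be a non-degenerate $*$-endomorphism of $C_0(X)$. Equivalently, $\alpha(f)=f\circ\sigma$ for a proper continuous map $\sigma:X\to X$. An \emph{isometric covariant representation} is a pair consisting of a $*$-representation $\pi$ of $C_0(X)$ and an isometry $V$ with $\pi(f)V=V\pi(\alpha(f))$ for all $f$. The semicrossed product $C_0(X)\rtimes_\alpha\Zb^+$ is the universal operator algebra for such pairs. It is the closed linear span of elements $\vv^nf$, with $n\geq0$ and $f\in C_0(X)$, which satisfy
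\begin{equation}\label{eq:cov}
g\,\vv^nf=\vv^n(g\circ\sigma^n)f,\qquad g\in C_0(X),
\end{equation}
and every pair $(\pi,V)$ gives a completely contractive representation $\vv^nf\mapsto V^n\pi(f)$. By \eqref{eq:cov}, an approximate identity of $C_0(X)$ is a cai for the semicrossed product.

For $x\in X$, the forward shift on $\ell^2(\Zb^+)$ and the diagonal operators with entries
\[
f(x),\ f(\sigma(x)),\ f(\sigma^2(x)),\ \dots
\]
form a covariant pair. We denote the resulting \emph{orbit representation} by $\pi_x$. Its range consists of lower triangular matrices. These representations show that $C_0(X)$ embeds faithfully in the semicrossed product.

The following lemma is well known (compare \cite[Lemma 2.9]{KaKaLi23}), and we include the usual proof. For the main theorem only the case $\CC=\Cb$ is needed.

\begin{lem}\label{lem:diag}
For every C$^*$-algebra $\CC$, the diagonal of $(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CC$ is $C_0(X)\otimes\CC$.
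\end{lem}

\begin{proof}
By universality, $\rho_\lambda(\vv^nf\otimes c)=\lambda^n\vv^nf\otimes c$ defines a point-norm continuous action of the circle by isometric automorphisms. The Fourier coefficients $\Phi_k(t)=\int\lambda^{-k}\rho_\lambda(t)\,d\lambda$ vanish for $k<0$, and $\Phi_0(t)\in C_0(X)\otimes\CC$. If $t$ is in the diagonal, then $\rho_\lambda(t^*)=\rho_\lambda(t)^*$ by (F1), so $\Phi_k(t)=\Phi_{-k}(t^*)^*=0$ for $k>0$ as well. Hence $\lambda\mapsto\rho_\lambda(t)$ is constant and $t=\Phi_0(t)$. The other inclusion is clear.
\end{proof}

Let $\CB$ be any operator algebra, and consider the $C_0(X)$-bimodule
\[
\CT=(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CB.
\]
Write $\CZ(x)$ for the ideal of functions in $C_0(X)$ vanishing at $x$, and put $\CZ(x,y)=\CZ(x)\cap\CZ(y)$. For distinct $x,y\in X$, define
\[
\CE_{\CT}(x,y):=\overline{\operatorname{span}}\,\big(\CT\cdot\CZ(x)\ \cup\ \CZ(y)\cdot\CT\ \cup\ \CT\cdot\CZ(x,y)\cdot\CT\big)\subset\CT.
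\]
One may think of $\vv^n$ as the path $x,\sigma(x),\dots,\sigma^n(x)$. The three sets then discard the paths that do not start at $x$, those that do not end at $y$, and those that visit a third point.

\begin{lem}\label{lem:arrow}
For distinct $x,y\in X$, we have $\CE_{\CT}(x,y)\neq\CT$ if and only if $\sigma(x)=y$.
\end{lem}

\begin{proof}
Write $\CE=\CE_{\CT}(x,y)$, and suppose first that $\sigma(x)=y$. For $t\in\CT$, let $(t_{mn})_{m,n\geq0}$ be the lower triangular operator matrix of $(\pi_x\otimes\id)(t)$, and put $\delta(t)=t_{10}$. Then $\delta$ is a bounded linear map, and for $s,t\in\CT$ and $g\in C_0(X)$,
\[
\delta(t\cdot g)=g(x)\,t_{10},\qquad \delta(g\cdot t)=g(y)\,t_{10},\qquad
\delta(s\cdot g\cdot t)=g(x)\,s_{10}t_{00}+g(y)\,s_{11}t_{10}.
\]
So $\delta$ vanishes on $\CE$. Since $\delta(\vv f\otimes b)=f(x)b$, it does not vanish on $\CT$.

Now suppose that $\sigma(x)\neq y$. We show that every $t=\vv^nf\otimes b$ lies in $\CE$. Let $\{e_i\}$ be an approximate identity of $C_0(X)$ and let $\{u_j\}$ be a cai for $\CB$. Given $0\leq k\leq n$ and $g\in C_0(X)$ with $g(\sigma^k(x))=1$, put
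\[
t':=\vv^{n-k}g\,\vv^kf\otimes b.
\]
By \eqref{eq:cov}, $t-t'=\vv^nf_1\otimes b$, where $f_1=f-(g\circ\sigma^k)f\in\CZ(x)$. Hence
\[
t-t'=\lim_i\,(\vv^ne_i\otimes b)\cdot f_1\in\CE,
\]
and it remains to choose $k$ and $g$ so that $t'\in\CE$.

If $\sigma^n(x)\neq y$, take $k=n$ and $g\in\CZ(y)$. Then $t'=g\cdot t\in\CE$.

If $\sigma^n(x)=y$, then $n\geq1$ and $\sigma(x)\neq x$, because $x\neq y$. Thus $\sigma(x)\notin\{x,y\}$, and we may take $k=1$ and $g\in\CZ(x,y)$. Then
\[
t'=\lim_{i,j}\,(\vv^{n-1}e_i\otimes u_j)\cdot g\cdot(\vv f\otimes b)\in\CE.\qedhere
\]
\end{proof}

The systems $(C_0(X),\alpha)$ and $(C_0(Y),\beta)$ are \emph{conjugate} if $\theta\circ\alpha=\beta\circ\theta$ for some $*$-isomorphism $\theta:C_0(X)\to C_0(Y)$. By Remark~\ref{rem:hyp}, the next result contains \cite[Theorem 3.12]{KMWY26}.

\begin{thm}\label{thm:semi}
Let $\alpha$ and $\beta$ be non-degenerate $*$-endomorphisms of $C_0(X)$ and $C_0(Y)$, and let $\CB_X$ and $\CB_Y$ be operator algebras with centrally trivial diagonals. If
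\[
\CT_X=(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CB_X\quad\text{and}\quad\CT_Y=(C_0(Y)\rtimes_\beta\Zb^+)\otimes\CB_Y
\]
are isometrically isomorphic, then $(C_0(X),\alpha)$ and $(C_0(Y),\beta)$ are conjugate.
\end{thm}

\begin{proof}
Let $\sigma$ and $\tau$ be the maps inducing $\alpha$ and $\beta$, and let $\gamma:\CT_X\to\CT_Y$ be an isometric isomorphism. By Lemma~\ref{lem:diag} and Proposition~\ref{prop:bimodule}, $\gamma$ is a bimodule map over a $*$-isomorphism $\theta:C_0(X)\to C_0(Y)$. Write $\theta(f)=f\circ h$, where $h:Y\to X$ is a homeomorphism. Since $\theta$ maps $\CZ(h(y))$ onto $\CZ(y)$ for every $y\in Y$, the isomorphism $\gamma$ maps $\CE_{\CT_X}(h(y),h(y'))$ onto $\CE_{\CT_Y}(y,y')$ whenever $y\neq y'$. By Lemma~\ref{lem:arrow},
\[
\tau(y)=y'\iff h^{-1}\sigma h(y)=y',\qquad\text{for all }y\neq y'.
\]
So the maps $\tau$ and $h^{-1}\sigma h$ agree at every point that either of them moves, and both fix all other points. Therefore $h\circ\tau=\sigma\circ h$, that is, $\beta\circ\theta=\theta\circ\alpha$.
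\end{proof}

We also recover \cite[Corollary 3.13]{KMWY26}, where the second factors are primitive C$^*$-algebras. Taking both of them equal to $\CK$ gives the classification up to stable isomorphism.

\begin{cor}\label{cor:semi}
Let $\alpha$ and $\beta$ be as above, and let $\CC_X$ and $\CC_Y$ be C$^*$-algebras whose multiplier algebras have trivial centers. The following are equivalent:
\begin{enumerate}
\item[(i)] $(C_0(X)\rtimes_\alpha\Zb^+)\otimes\CC_X$ and $(C_0(Y)\rtimes_\beta\Zb^+)\otimes\CC_Y$ are (completely) isometrically isomorphic;
\item[(ii)] $(C_0(X),\alpha)$ and $(C_0(Y),\beta)$ are conjugate, and $\CC_X$ is $*$-isomorphic to $\CC_Y$.
\end{enumerate}
\end{cor}

\begin{proof}
By universality, (ii) yields a completely isometric isomorphism. Conversely, let $\gamma$ be an isometric isomorphism. Theorem~\ref{thm:semi} gives the conjugacy; let $h$ be as in its proof. By (F1) and Lemma~\ref{lem:diag}, $\gamma$ restricts to a $*$-isomorphism $C_0(X,\CC_X)\to C_0(Y,\CC_Y)$. Fix $y\in Y$. Being a bimodule map, $\gamma$ carries the closed span of $\CZ(h(y))\cdot C_0(X,\CC_X)$ onto that of $\CZ(y)\cdot C_0(Y,\CC_Y)$. These ideals are the kernels of the evaluations at $h(y)$ and $y$, so the quotients $\CC_X$ and $\CC_Y$ are $*$-isomorphic.
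\end{proof}

\begin{rem}
The hypothesis on the second factors cannot simply be omitted from Theorem~\ref{thm:semi}. Let $X$ have one point and $Y$ two points, both with the identity map, and take $\CB_X=\Cb^2$ and $\CB_Y=\Cb$. Then $\CT_X$ and $\CT_Y$ are both the direct sum of two copies of the disc algebra.
\end{rem}

\end{document}
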